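\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{length}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}

\begin{document}

\title{The exact length of alternating sums representing
Baire class $\xi$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending work of Kechris and Louveau, Kiss represented the bounded Baire class $\xi$ functions as transfinite alternating sums of semi-Borel class $\xi$ functions, and determined the shortest possible length up to the next power of $\omega$. We determine this length exactly. On every uncountable Polish space its values are precisely $0$, $\omega^\lambda$ and $\omega^\lambda+1$ $(\lambda<\omega_1)$, and the choice between them depends on a Lipschitz-type condition that the classical ranks do not detect. This comes from a description, free of boundedness assumptions, of the alternating sums with prescribed first term and limit. We also find all pairs $\mu,\nu$ for which the functions of oscillation rank at most $\mu\cdot\nu$ are generated from those of rank at most $\mu$ by convergence of rank at most $\nu$. In particular, the oscillation and convergence ranks are equal on every Polish space, which answers part of a question of Elekes, Kiss and Vidny\'anszky.
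\end{abstract}

\section{Introduction}

The Baire classes on a Polish space arise from the continuous functions by repeatedly taking pointwise limits. Inside a fixed class, complexity is measured by ordinal-valued \emph{ranks}. Kechris and Louveau \cite{KL} compared three ranks of Baire class 1 functions on compact metric spaces: the separation rank $\alpha$, the oscillation rank $\beta$ and the convergence rank $\gamma$. Elekes, Kiss and Vidny\'anszky \cite{EKV} carried this theory over to Polish spaces and to every Baire class $\xi$, obtaining ranks $\alpha_\xi$, $\beta^*_\xi$ and $\gamma^*_\xi$. The definitions are in Section \ref{s:prel}.

A fourth rank comes from alternating sums. Up to an additive constant, a bounded Baire class $\xi$ function $f$ is the alternating sum of a decreasing transfinite sequence of non-negative semi-Borel class $\xi$ functions (upper semi-continuous functions if $\xi=1$). Let $\len_\xi(f)$ be the least length of such a sequence. The main theorem of Kiss \cite{Ki}, which goes back to \cite{KL} for compact spaces and $\xi=1$, states that
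\begin{equation}\label{e:kiss}
 \len_\xi(f)\le\omega^\lambda\iff\alpha_\xi(f)\le\omega^\lambda
 \qquad(1\le\lambda<\omega_1).
\end{equation}
When $\omega^\lambda<\alpha_\xi(f)\le\omega^{\lambda+1}$, this places the length somewhere in the same interval.

The other result of \cite{Ki}, again extending \cite{KL}, generates the bounded functions of rank at most $\omega^{\lambda+1}$ from lower classes by pseudouniform convergence, that is, by convergence of rank at most $\omega$. On compact metric spaces, Leung and Tang \cite{LT} proved that $\beta(f)\le\mu\cdot\nu$ if and only if $f$ is the limit of a sequence with $\beta(f_n)\le\mu$ and $\gamma((f_n))\le\nu$, provided that $\mu$ and $\nu$ are powers of $\omega$. They also proved $\beta=\gamma$ on such spaces, the bounded case being due to \cite{KL}. On Polish spaces, Leung, Ng and Tang \cite{LNT} showed that $\beta(f)$ and $\gamma(f)$ lie below the same powers of $\omega$. They left open whether the two ranks are equal, which is part of \cite[Question 8.1]{EKV}.

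Our main aim is to compute $\len_\xi(f)$ exactly. We introduce the notion of a \emph{$(\xi,\lambda)$-control} of $f$. Roughly, this is a semi-Borel function $u$ such that, on each set $\{s\le u<t\}$, the jumps of $f$ larger than $t-s$ have rank at most $\omega^\lambda$. Theorem \ref{t:xi} says that an arbitrary function $f$ is the alternating sum of a sequence of length $\omega^\lambda$ decreasing from $w$ to $u$ if and only if $0\le f\le w-u$ and $u$ is such a control. The case $u=0$, with $w$ constant, is \eqref{e:kiss}. We deduce in Theorem \ref{t:length} that if $f$ is bounded, $\lambda\ge1$ and $\omega^\lambda<\alpha_\xi(f)\le\omega^{\lambda+1}$, then
\[
 \len_\xi(f)=
 \begin{cases}
  \omega^\lambda+1&\text{if $f$ has a bounded $(\xi,\lambda)$-control,}\\
  \omega^{\lambda+1}&\text{otherwise.}
 \end{cases}
\]
The same theorem gives the length of all other bounded Baire class $\xi$ functions. Both alternatives occur for every $\xi$ and $\lambda$, even for two functions with identical ranks $\alpha_\xi$, $\beta_\xi^*$ and $\gamma_\xi^*$ (Theorem \ref{t:values}).

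In Section \ref{s:gen} we turn to the generation theorem. We prove the equivalence of Leung and Tang on every Polish space, for every $\xi$, for unbounded functions, and for all countable $\mu,\nu\ge1$ except when the leading coefficient of $\mu$ and the finite part of $\nu$ are both at least $2$. For each excluded pair we give a counterexample with $\xi=1$. The case $\mu=1$ yields $\beta=\gamma$ and $\beta_\xi^*=\gamma_\xi^*$.

As in \cite{EKV,Ki}, we treat Baire class 1 first and reach the higher classes by refining the topology. Our construction of alternating sums modifies the canonical decomposition of \cite{KL} (see also \cite[Section 3]{EV}) by keeping all terms above the control. Controls are modelled on the transfinite oscillations that Kechris and Louveau \cite{KL} and Rosenthal \cite{R} used to study differences of bounded semi-continuous functions.

\section{Preliminaries}\label{s:prel}

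Unexplained notation is that of \cite{K}. We fix a non-empty Polish space $(X,\tau)$ and $1\le\xi<\omega_1$. Functions are real-valued and need not be bounded, and $\|f\|=\sup|f|$. An ordinal is the set of its predecessors; zero and the limit ordinals are even.

A function $f$ is \emph{semi-Borel class $\xi$} if $\{f<c\}\in\bSigma^0_\xi$ for all $c\in\R$. For $\xi=1$ it is \emph{upper semi-continuous} (USC). The semi-Borel class $\xi$ functions are closed under finite sums, positive multiples, uniform limits and countable infima that are finite everywhere.

Call a topology $\tau'$ \emph{admissible} if it is Polish and $\tau\subseteq\tau'\subseteq\bSigma^0_\xi(\tau)$. By Kuratowski's theorem \cite[22.18]{K}, any countably many $\bSigma^0_\xi$ sets are open in some admissible topology. Hence countably many admissible topologies have a common admissible refinement, and countably many semi-Borel class $\xi$ functions are USC in some admissible topology.

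\subsection{Ranks}

For a closed set $F$ and $\eps>0$ let
\begin{align*}
 D_{f,\eps}(F)&=\Big\{x\in F:\inf_{U}\sup_{y,z\in U\cap F}|f(y)-f(z)|\ge\eps\Big\},\\
 D_{(f_n),\eps}(F)&=\Big\{x\in F:\inf_{U,N}\ \sup_{y\in U\cap F,\ n,n'\ge N}|f_n(y)-f_{n'}(y)|\ge\eps\Big\},
\end{align*}
where $U$ runs over the neighborhoods of $x$ and $N$ over the natural numbers. The first infimum is the \emph{oscillation} of $f|_F$ at $x$. Both derivatives are monotone in $F$, and they are iterated transfinitely, with intersections at limit stages.

Let $\beta(f,\eps)$ be the least $\theta$ with $D^\theta_{f,\eps}(X)=\emptyset$, or $\omega_1$ if there is none, and let $\beta(f)=\sup_\eps\beta(f,\eps)$. The second derivative defines $\gamma((f_n))$ in the same way. These definitions make sense on any subspace of $X$, and the values do not increase when we pass to a subspace or to a finer topology. By Baire's theorem, $f:X\to\R$ is of Baire class 1 if and only if $\beta(f)<\omega_1$. In that case $\gamma(f)$ is the least value of $\gamma((f_n))$ over the sequences of continuous functions converging pointwise to $f$.

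For a Baire class $\xi$ function $f$, the ranks $\beta_\xi^*(f)$ and $\gamma_\xi^*(f)$ are the minima of $\beta(f)$ and $\gamma(f)$ over the admissible topologies in which $f$ is of Baire class 1. Such topologies exist \cite[5.2]{EKV}. Similarly, $\gamma_\xi^*((f_n))$ is the minimum of $\gamma((f_n))$ over all admissible topologies.

\subsection{Stratifications}

It is convenient to encode continuous decreasing sequences of sets by ordinal-valued maps.

\begin{definition}
Let $Y\subseteq X$ and $\theta<\omega_1$. A \emph{$\xi$-stratification of $Y$ into $\theta$} is a map $\rho:Y\to\theta$ such that every set $\{\rho\ge\eta\}$ is $\bPi^0_\xi$ relative to $Y$. The sets $\{\rho=\eta\}$ are its \emph{levels}. It \emph{separates} $A$ and $B$ if no level meets both. A \emph{stratification} is a $1$-stratification; equivalently, every $x\in Y$ has a neighborhood on which $\rho\le\rho(x)$. A stratification is \emph{$(f,\eps)$-fine} if, for each level $L$, the oscillation of $f|_L$ is less than $\eps$ at every point of $L$.
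\end{definition}

In these terms, $\alpha_\xi(A,B)$ is the least $\theta$ for which some $\xi$-stratification of $X$ into $\theta$ is even on $A$ and odd on $B$, or $\omega_1$ if there is none. The \emph{separation rank} is
\[
 \alpha_\xi(f)=\sup\{\alpha_\xi(\{f\le p\},\{f\ge q\}):p<q\text{ rational}\}.
\]
It is countable if $f$ is of Baire class $\xi$ \cite{EKV}. We use three elementary operations.
\begin{enumerate}
\item[(S1)] A non-decreasing function of a $\xi$-stratification is a $\xi$-stratification. So if $\rho$ separates $A$ and $B$, then by adding $1$ on suitable levels we can give it prescribed opposite parities on $A$ and $B$. In particular, for limit $\theta$ we have $\alpha_\xi(A,B)\le\theta$ if and only if some $\xi$-stratification of $X$ into $\theta$ separates $A$ and $B$.
\item[(S2)] A $\xi$-stratification of a closed subset of $Y$, extended by $0$, is a $\xi$-stratification of $Y$.
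\item[(S3)] Let $u\ge0$ be semi-Borel class $\xi$ and $\delta>0$. Then $\lfloor u/\delta\rfloor$ is a $\xi$-stratification of $X$. If $\rho_j$ is a $\xi$-stratification of its $j$th level into $\theta$ for each $j$, then the maps $\theta\cdot j+\rho_j$ together form a $\xi$-stratification $\rho$ of $X$. Indeed, for $\eta<\theta$ the set $\{\rho\ge\theta\cdot j+\eta\}$ has the form $(P\cap\{u\ge j\delta\})\cup\{u\ge(j+1)\delta\}$ with $P\in\bPi^0_\xi$.
\end{enumerate}

\begin{lemma}\label{l:fine}
Let $f:Y\to\R$ and $\theta<\omega_1$. Then $\beta(f,\eps)\le\theta$ if and only if $Y$ has an $(f,\eps)$-fine stratification into $\theta$. This holds as soon as $Y$ is covered by relatively open sets $U$ with $\beta(f|_U,\eps)\le\theta$.
\end{lemma}
\begin{proof}
If $\beta(f,\eps)\le\theta$, define $\rho$ by $\{\rho\ge\eta\}=D^\eta_{f,\eps}(Y)$. Conversely, let $\rho$ be $(f,\eps)$-fine. Since $\{\rho=\eta\}$ is open in $\{\rho\ge\eta\}$, we have $D_{f,\eps}(\{\rho\ge\eta\})\subseteq\{\rho\ge\eta+1\}$, and so $D_{f,\eps}^\eta(Y)\subseteq\{\rho\ge\eta\}$ by induction. The last assertion follows from $D^\eta_{f,\eps}(Y)\cap U=D^\eta_{f|_U,\eps}(U)$.
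\end{proof}

Recall that the natural (Hessenberg) sum of ordinals is strictly increasing in each argument, and that each $\omega^\lambda$ is closed under it. The last assertion of the next lemma is the familiar additivity of $\beta$; compare \cite[3.29]{EKV}.

\begin{lemma}\label{l:sum}
Let $\rho_1,\dots,\rho_n$ be stratifications of $Y$ into $\omega^\lambda$. Their natural sum $\rho$ is a stratification into $\omega^\lambda$, and each $\rho_i$ is locally constant on each level of $\rho$. Consequently, $\beta(f,\eps)\le\omega^\lambda$ and $\beta(g,\delta)\le\omega^\lambda$ imply $\beta(f\pm g,\eps+\delta)\le\omega^\lambda$.
\end{lemma}
\begin{proof}
For $y$ near $x$ we have $\rho_i(y)\le\rho_i(x)$ for all $i$. Hence $\rho(y)\le\rho(x)$, with equality only if $\rho_i(y)=\rho_i(x)$ for all $i$. The natural sum of an $(f,\eps)$-fine and a $(g,\delta)$-fine stratification is therefore $(f\pm g,\eps+\delta)$-fine.
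\end{proof}

\section{Alternating sums and their exact length}

\begin{definition}[\cite{KL,Ki}]
Let $(f_\eta)_{\eta<\theta}$, $\theta<\omega_1$, be a decreasing sequence of non-negative functions. Put $S_0=0$ and $S_{\eta+1}=S_\eta\pm f_\eta$, with the sign $+$ for even $\eta$ and $-$ for odd $\eta$. For limit $\zeta\le\theta$ put $S_\zeta=\sup\{S_\eta:\eta<\zeta\text{ even}\}$. The \emph{alternating sum} of the sequence is $S_\theta$.

For a bounded function $f$, $\len_\xi(f)$ is the least $\theta$ such that $f=c+S_\theta$ for a constant $c$ and such a sequence of bounded semi-Borel class $\xi$ functions. If $\theta$ is a limit ordinal, the sequence is required to tend to $0$ pointwise.
\end{definition}

For even $\zeta$, induction gives
\begin{equation}\label{e:series}
 S_\zeta=\sum_{\eta<\zeta,\ \eta\text{ even}}(f_\eta-f_{\eta+1}),
\end{equation}
a series of non-negative terms. At each point these terms are the lengths of non-overlapping intervals, so
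\begin{equation}\label{e:tail}
 0\le S_{\zeta'}-S_\zeta\le f_\zeta-\inf_{\eta<\zeta'}f_\eta
 \qquad(\zeta<\zeta'\le\theta\text{ even}).
\end{equation}

\begin{remark}\label{r:fold}
Let $\kappa=\omega^\lambda$ with $\lambda\ge1$. A sequence of length less than $\kappa\cdot\omega$ can be padded with zeros to a length $\kappa\cdot n$ without changing its alternating sum. By \eqref{e:series}, the decreasing sequence
\[
 g_\eta=\sum_{i<n}f_{\kappa\cdot i+\eta}\qquad(\eta<\kappa)
\]
then has the same alternating sum. We call this operation \emph{folding}. The folded sequence need not tend to $0$, so we have to understand which limits are possible.
\end{remark}

\begin{definition}
Let $1\le\lambda<\omega_1$. A semi-Borel class $\xi$ function $u\ge0$ is a \emph{$(\xi,\lambda)$-control} of $f$ if, for all reals $s,t,p,q$ with $0<t-s<q-p$, the sets $\{f\le p\}$ and $\{f\ge q\}$ are separated by a $\xi$-stratification of $\{s\le u<t\}$ into $\omega^\lambda$.
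\end{definition}

It is enough to check rational $s,t,p,q$, since we may slightly enlarge $[s,t)$ and shrink $(p,q)$. Adding a constant to $f$ does not change its controls. By (S1), the zero function is a $(\xi,\lambda)$-control of $f$ if and only if $\alpha_\xi(f)\le\omega^\lambda$.

For $u=0$ and bounded $f$, the following lemma is the known comparison of $\alpha$ and $\beta$; see \cite[3.35]{EKV}.

\begin{lemma}\label{l:control}
Let $f$ be locally bounded. A USC function $u\ge0$ is a $(1,\lambda)$-control of $f$ if and only if
\[
 \beta(f|_{\{s\le u<t\}},\eps)\le\omega^\lambda\quad\text{whenever }0<t-s<\eps.
\]
\end{lemma}
\begin{proof}
Put $Y=\{s\le u<t\}$, and first let $u$ be a control. By Lemma \ref{l:fine} we may replace $Y$ by a relatively open subset on which $f$ is bounded. Choose $\delta>0$ with $t-s+2\delta<\eps$. Only finitely many $p\in\delta\mathbb Z$ are such that both $\{f\le p\}$ and $\{f\ge p+t-s+\delta\}$ meet $Y$. For each of them take a stratification of $Y$ into $\omega^\lambda$ separating these two sets. If none of these stratifications distinguishes $y$ from $z$, then $|f(y)-f(z)|<t-s+2\delta$. By Lemma \ref{l:sum}, their natural sum is $(f,\eps)$-fine.

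Conversely, let $t-s<q-p$ and let $\rho$ be an $(f,q-p)$-fine stratification of $Y$ into $\omega^\lambda$. For $x$ in a level $L$, put $\rho'(x)=2\cdot\rho(x)+1$ if $x\in\overline{L\cap\{f\ge q\}}$, and $\rho'(x)=2\cdot\rho(x)$ otherwise. This is a stratification into $\omega^\lambda$. It is odd on $\{f\ge q\}$ and, by fineness, even on $\{f\le p\}$.
\end{proof}

\begin{theorem}\label{t:one}
Let $1\le\lambda<\omega_1$, let $f:X\to\R$ be arbitrary, and let $u\ge0$ and $w$ be USC. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $f$ is the alternating sum of a decreasing sequence $(f_\eta)_{\eta<\omega^\lambda}$ of USC functions with $f_0=w$ and $\inf_\eta f_\eta=u$.
\item[\textup{(ii)}] $0\le f\le w-u$, and $u$ is a $(1,\lambda)$-control of $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\kappa=\omega^\lambda$. By \eqref{e:tail}, (i) implies $0\le f\le w-u$. So under either condition $f$ is locally bounded, and Lemma \ref{l:control} applies.

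We first prove (i)$\Rightarrow$(ii), following the scheme of the induction in \cite[Section 3]{Ki}. It is proved together with this statement:
\begin{itemize}
\item[$(*_\lambda)$] If $g$ is the alternating sum of a decreasing sequence of non-negative USC functions of length less than $\omega^\lambda$, then $\beta(g)\le\omega^\lambda$.
\end{itemize}
If $h\ge0$ is USC, then $\lfloor h/\delta\rfloor$ is an $(h,2\delta)$-fine stratification into $\omega$. With Lemma \ref{l:sum} this gives $(*_1)$. For limit $\lambda$, the statement follows from the earlier ones.

Assume $(*_\lambda)$ and (i). Let $0<t-s<\eps$ and $x\in Y=\{s\le u<t\}$. Choose an even $\zeta<\kappa$ with $f_\zeta(x)<t$. On the relatively open set $Y\cap\{f_\zeta<t\}$, \eqref{e:tail} gives
\[
 0\le f-S_\zeta\le f_\zeta-u<t-s.
\]
On this set every $(S_\zeta,\eps-(t-s))$-fine stratification is $(f,\eps)$-fine, and by $(*_\lambda)$ there is one into $\kappa$. Lemmas \ref{l:fine} and \ref{l:control} show that $u$ is a control of $f$.

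To deduce $(*_{\lambda+1})$, fold the sequence representing $g$. By what we have just shown, the infimum $v$ of the folded sequence is a $(1,\lambda)$-control of $g$. Each level of $\lfloor v/\delta\rfloor$ thus has a $(g,2\delta)$-fine stratification into $\kappa$, and (S3) gives $\beta(g,2\delta)\le\kappa\cdot\omega$ for every $\delta>0$. This completes the induction.

Now assume (ii). Let $\widehat g(x)=\inf_{U\ni x}\sup_U g$ be the least USC majorant of $g$. Starting with $r_0=f$ and $f_0=w$, define
\begin{align*}
 r_{\eta+1}&=f_\eta-u-r_\eta,\\
 r_\zeta&=\inf\{r_\eta:\eta<\zeta\text{ even}\}&&\text{for limit }\zeta,\\
 f_\eta&=\widehat{r_\eta+u}&&\text{for }0<\eta<\kappa.
\end{align*}
By induction, $r_\eta\ge0$, $r_\eta+u\le f_\eta$, and $(f_\eta)$ decreases. Indeed, at a successor step we have $u\le r_{\eta+1}+u=f_\eta-r_\eta\le f_\eta$, and at a limit step $u\le r_\zeta+u\le f_\eta$ for all even $\eta<\zeta$; in both cases we use that $f_\eta$ is USC.

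Since $r_{\eta+2}=r_\eta-(f_\eta-f_{\eta+1})$, we obtain
\[
 r_\eta=f-S_\eta,\qquad r_{\eta+1}=S_\eta+f_\eta-u-f\qquad(\eta\text{ even}).
\]
By \eqref{e:tail}, it follows that $(r_\eta)$ decreases along the even ordinals and also along the odd ordinals. Moreover, $0\le f-S_\eta\le f_\eta-u$ for even $\eta$. So (i) will follow once we show that $\inf_\eta f_\eta=u$.

Suppose instead that $M=\inf_\eta f_\eta(x)=u(x)+6\delta$ for some $x\in X$ and $\delta>0$. Put $t=u(x)+\delta$. Choose an even $\zeta$ with $0<\zeta<\kappa$ and an open set $U\ni x$ on which $f_\zeta<M+\delta$ and $u<t$. Let
\[
 A=U\cap\{r_\zeta+u>M-\delta\},\qquad B=U\cap\{r_{\zeta+1}+u>M-\delta\}.
\]
On $B$ we have $r_\zeta=f_\zeta-(r_{\zeta+1}+u)<2\delta$.

\begin{claim}\label{c:sep}
There is a stratification $\rho$ of $U$ into $\kappa$ such that every $y\in U$ has a neighborhood $V$ for which $V\cap\{\rho=\rho(y)\}$ does not meet both $A$ and $B$.
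\end{claim}
\begin{proof}
Let $s$ be one of the finitely many multiples of $\delta$ in $[0,t)$. The set $U\cap\{u\ge s\}$ is closed in $U$ and contained in $\{s\le u<t\}$. We have $r_\zeta=f-S_\zeta$, and $\beta(S_\zeta)\le\kappa$ by $(*_\lambda)$. So by Lemmas \ref{l:control} and \ref{l:sum}, this set has an $(r_\zeta,t-s+\delta)$-fine stratification $\rho_s$ into $\kappa$. Extend each $\rho_s$ to $U$ by $0$, and let $\rho$ be the natural sum of all the $\rho_s$ and of $\lfloor u/\delta\rfloor$.

Given $y\in U$, put $s=\delta\lfloor u(y)/\delta\rfloor$. If $V$ is small enough, then on $W=V\cap\{\rho=\rho(y)\}$ we have $s\le u<s+\delta$, the map $\rho_s$ is constant, and any two values of $r_\zeta$ differ by less than $t-s+\delta$. But points $a\in W\cap A$ and $b\in W\cap B$ would satisfy
\[
 r_\zeta(a)-r_\zeta(b)>(M-\delta)-(s+\delta)-2\delta=t-s+\delta.\qedhere
\]
\end{proof}

For $\eta<\kappa$ let $H_\eta=U\cap\{f_{\zeta+\eta}>M-\delta\}$. These sets decrease, and all of them contain $x$. By the definition of $f_{\zeta+\eta}$, every neighborhood of a point of $H_\eta$ contains some $z\in U$ with $r_{\zeta+\eta}(z)+u(z)>M-\delta$. Such a $z$ lies in $H_\eta$. By the monotonicity of the even and odd remainders, it lies in $A$ if $\eta$ is even and in $B$ if $\eta$ is odd. Therefore
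\begin{equation}\label{e:H}
 H_{2\cdot\eta+2}\subseteq\overline{H_{2\cdot\eta}\cap A}\cap\overline{H_{2\cdot\eta}\cap B}.
\end{equation}
We show by induction on $\eta<\kappa$ that $\rho\ge\eta$ on $H_{2\cdot\eta}$. The zero and limit cases are immediate. Suppose this holds for $\eta$, and that $\rho(y)=\eta$ for some $y\in H_{2\cdot\eta+2}$. For every small neighborhood $V$ of $y$ we then have $V\cap H_{2\cdot\eta}\subseteq\{\rho=\eta\}$, so \eqref{e:H} contradicts Claim \ref{c:sep}. This proves the successor case.

It follows that $\rho(x)\ge\eta$ for all $\eta<\kappa$. As $\kappa$ is a limit ordinal and $\rho(x)<\kappa$, this is a contradiction.
\end{proof}

We now pass to the higher classes.

\begin{theorem}\label{t:xi}
Let $1\le\lambda<\omega_1$, let $f:X\to\R$ be arbitrary, and let $u\ge0$ and $w$ be semi-Borel class $\xi$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $f$ is the alternating sum of a decreasing sequence $(f_\eta)_{\eta<\omega^\lambda}$ of semi-Borel class $\xi$ functions with $f_0=w$ and $\inf_\eta f_\eta=u$.
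\item[\textup{(ii)}] $0\le f\le w-u$, and $u$ is a $(\xi,\lambda)$-control of $f$.
\end{enumerate}
\end{theorem}
\begin{remark}
Thus $f$ is the alternating sum of a semi-Borel class $\xi$ sequence of length $\omega^\lambda$ decreasing to $0$ if and only if $f\ge0$, $\alpha_\xi(f)\le\omega^\lambda$, and $f$ has a semi-Borel class $\xi$ majorant. When unbounded terms are allowed, the existence of a majorant is therefore exactly what replaces boundedness in \eqref{e:kiss}.
\end{remark}
\begin{proof}[Proof of Theorem \ref{t:xi}]
Given (i), take an admissible topology in which all the $f_\eta$, and hence $u$, are USC. Apply Theorem \ref{t:one} there. The closed sets of the new topology are $\bPi^0_\xi$, so its stratifications are $\xi$-stratifications for $\tau$, and (ii) follows.

Given (ii), fix a witnessing $\xi$-stratification $\rho$ for each rational quadruple $s,t,p,q$ in the definition of a control. The sets $\{\rho\ge\eta\}$ are traces of countably many $\bPi^0_\xi$ subsets of $X$. Take an admissible topology in which these subsets are closed and $u,w$ are USC. There $u$ is a $(1,\lambda)$-control of $f$. Theorem \ref{t:one} gives a sequence as in (i), since functions that are USC in an admissible topology are semi-Borel class $\xi$.
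\end{proof}

The next theorem determines the length in all cases. Part (a) is Kiss's theorem \eqref{e:kiss}.

\begin{theorem}\label{t:length}
Let $f$ be a bounded Baire class $\xi$ function and $1\le\lambda<\omega_1$.
\begin{enumerate}
\item[\textup{(a)}] $\len_\xi(f)\le\omega^\lambda$ if and only if $0$ is a $(\xi,\lambda)$-control of $f$.
\item[\textup{(b)}] $\len_\xi(f)<\omega^{\lambda+1}$ if and only if $\len_\xi(f)\le\omega^\lambda+1$, if and only if $f$ has a bounded $(\xi,\lambda)$-control.
\item[\textup{(c)}] $\len_\xi(f)<\omega$ if and only if $\len_\xi(f)\le2$, if and only if $f$ is a difference of two bounded semi-Borel class $\xi$ functions. The length is at most $1$ exactly for the semi-Borel class $\xi$ functions, and it is $0$ exactly for the constants.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u$ be a bounded $(\xi,\lambda)$-control of $f$. Theorem \ref{t:xi}, with a large constant as $w$, represents $f-\inf f$ by a bounded sequence of length $\omega^\lambda$ decreasing to $u$. If $u=0$, this gives $\len_\xi(f)\le\omega^\lambda$. In general we append one zero term and get $\len_\xi(f)\le\omega^\lambda+1$.

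If $\len_\xi(f)\le\omega^\lambda$, pad a representing sequence to length $\omega^\lambda$. It tends to $0$, so $0$ is a control by Theorem \ref{t:xi}. If $\len_\xi(f)<\omega^{\lambda+1}$, fold a representing sequence. By the same theorem, the infimum of the folded sequence is a bounded control. This proves (a) and (b).

For (c), a finite alternating sum is the sum of its even terms minus the sum of its odd terms. Conversely, if $f=g-h$ with $g,h$ bounded, we can add constants to $g$ and $h$ to arrange $g\ge h\ge0$, which changes $f$ only by a constant. The last sentence follows from the definition.
\end{proof}

\begin{remark}
For $\xi=1$ the criterion in (b) can be decided by a canonical recursion. By Lemma \ref{l:control}, a USC function $u\ge0$ is a control of the bounded function $f$ if and only if
\[
 D^{\omega^\lambda}_{f,\eps}(\{u\ge s\})\subseteq\{u\ge s+\eps\}\qquad(s\ge0,\ \eps>0).
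\]
Let $u_\zeta:X\to[0,\infty]$ be the least USC map that is at least $s+\eps$ on $D^{\omega^\lambda}_{f,\eps}(\{u_\eta\ge s\})$ for all $\eta<\zeta$, $s\ge0$ and $\eps>0$. This sequence increases. By separability, the closed sets $\{u_\zeta\ge q\}$, for rational $q$, stop growing at a countable stage, so the sequence stabilizes at some $u_\infty$. This map satisfies the displayed inclusion, and by induction it lies below every control. Hence $\len_1(f)\le\omega^\lambda+1$ if and only if $u_\infty$ is bounded. This is the counterpart of the criterion for differences of bounded semi-continuous functions in \cite{KL} and \cite[Theorem 3.2]{R}.
\end{remark}

\begin{theorem}\label{t:values}
Let $X$ be uncountable. The set of values of $\len_\xi$ on the bounded Baire class $\xi$ functions is
\[
 \{0\}\cup\{\omega^\lambda:\lambda<\omega_1\}\cup\{\omega^\lambda+1:\lambda<\omega_1\}.
\]
For each $1\le\lambda<\omega_1$ there are two such functions that have the same ranks $\alpha_\xi$, $\beta^*_\xi$ and $\gamma^*_\xi$, but have lengths $\omega^\lambda+1$ and $\omega^{\lambda+1}$.
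\end{theorem}
\begin{proof}
Theorem \ref{t:length} excludes all other values. The values $0$, $1$ and $2$ are taken by a constant, by a non-constant bounded continuous function, and by $\chi_A$ with $A\in\bSigma^0_\xi\setminus\bPi^0_\xi$. For the rest we use weighted sums of characteristic functions, a familiar device at the finite levels when $\xi=1$; compare \cite[Section 2]{R}.

Let $1\le\theta<\omega_1$ and let $C$ be a Cantor set. The $\theta$th Hausdorff difference class over $\bSigma^0_\xi(C)$ consists of the sets on which a $\xi$-stratification of $C$ into $\theta+1$ has parity opposite to that of $\theta$. This class is not closed under complements \cite[Section 22.E]{K}. By (S1), there is consequently a set $A\subseteq C$ that is separated from $C\setminus A$ by a $\xi$-stratification of $C$ into $\theta+1$, but by none into $\theta$.

Fix disjoint Cantor sets $C_1,C_2,\ldots\subseteq X$. Given ordinals $\theta_n\ge1$, choose such a set $A_n\subseteq C_n$ for $\theta_n$, and put
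\[
 f=\sum_{n\ge1}n^{-1/2}\chi_{A_n}.
\]
Restricting to $C_n$, we see that
\begin{equation}\label{e:lower}
 \text{no $\xi$-stratification into $\theta_n$ separates $\{f\le0\}$ and $\{f\ge n^{-1/2}\}$.}
\end{equation}
On the other hand, insert $X\setminus C_n$ as a new lowest level and apply (S1). This gives a $\xi$-stratification $\rho_n$ of $X$ into $\theta_n+3$ that is even exactly on $A_n$. So $\chi_{A_n}$ is the alternating sum of the functions $\chi_{\{\rho_n\ge\eta\}}$, $\eta<\theta_n+3$.

If all $\theta_n$ are below $\omega^\lambda$, termwise addition shows that the partial sums of the series for $f$ have length at most $\omega^\lambda$. The condition $\alpha_\xi\le\omega^\lambda$ passes to uniform limits, directly from its definition. Thus $f$ is a bounded Baire class $\xi$ function with $\len_\xi(f)\le\omega^\lambda$. We now make three choices of $(\theta_n)$.

First let $\theta_n=n$, so that $\len_\xi(f)\le\omega$. Suppose that $f=g-h$ with $g,h$ semi-Borel class $\xi$ and $0\le g,h\le M$. The $\xi$-stratification
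\[
 \max\{2\lfloor\sqrt n\,g\rfloor,\ 2\lfloor\sqrt n\,h\rfloor+1\}
\]
is odd on $\{f\le0\}$ and even on $\{f\ge n^{-1/2}\}$. Its values are at most $2M\sqrt n+1$, which contradicts \eqref{e:lower} for large $n$. Hence $\len_\xi(f)=\omega$.

Next let $\lambda$ be a limit ordinal and $\theta_n=\omega^{\lambda_n}$, where $1\le\lambda_n<\lambda$ and $\sup\lambda_n=\lambda$. By \eqref{e:lower}, $\alpha_\xi(f)>\omega^{\lambda_n}$ for all $n$. Hence $\len_\xi(f)=\omega^\lambda$.

Finally let $\kappa=\omega^\lambda$ with $\lambda\ge1$, and let $\theta_n=\kappa\cdot n$, so that $\len_\xi(f)\le\omega^{\lambda+1}$. Suppose that $f$ has a $(\xi,\lambda)$-control $u<M$. Choose $n$ with $\delta=M/n<n^{-1/2}$. On each of the $n$ possible levels of $\lfloor u/\delta\rfloor$, the two sets in \eqref{e:lower} are separated by a $\xi$-stratification into $\kappa$. Then (S3) contradicts \eqref{e:lower}. Hence $\len_\xi(f)=\omega^{\lambda+1}$.

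For this last $f$, consider $f^6=\sum n^{-3}\chi_{A_n}$. By folding, $\chi_{A_n}$ is the alternating sum of a sequence $(g^n_\eta)_{\eta<\kappa}$ bounded by $n+1$. The series $\sum_n n^{-3}g^n_\eta$ converge uniformly, and by \eqref{e:series} their sums form a sequence with alternating sum $f^6$. So $\len_\xi(f^6)\le\kappa+1$. Equality holds, since \eqref{e:lower} with $n=1$ gives $\alpha_\xi(f^6)>\kappa$. Moreover, $f^6=\varphi\circ f$, where $\varphi(x)=x^6$ on $[0,1]$ and $\varphi(x)=x$ elsewhere. As $\varphi$ is an increasing homeomorphism and both $\varphi$ and $\varphi^{-1}$ are uniformly continuous, $f$ and $f^6$ have the same three ranks.
\end{proof}

\section{Generating the classes by limits of prescribed rank}\label{s:gen}

Let $1\le\mu,\nu<\omega_1$, and write
\[
 \mu=\kappa\cdot m+\mu',\qquad\nu=\nu'+k,
\]
where $\kappa$ is a power of $\omega$ (possibly $1$), $1\le m<\omega$, $\mu'<\kappa$, $\nu'$ is zero or a limit ordinal, and $k<\omega$. We will use that $\mu\cdot\nu'=\kappa\cdot\nu'$, and that $\mu\cdot j=\kappa\cdot mj+\mu'$ for $1\le j<\omega$.

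\begin{definition}
The pair $(\mu,\nu)$ is \emph{exceptional} if $m\ge2$ and $k\ge2$.
\end{definition}

The following lemma is a version for several sets of the partition of unity argument in \cite[Lemma 3.1]{LT}. It lets us handle finitely many accuracies at once, without adding up successive corrections.

\begin{lemma}\label{l:unity}
Let $C_1,\dots,C_n$ be closed subsets of a metrizable space $L$, and let $f:L\to\R$. Suppose that the oscillation of $f|_{C_i}$ is less than $\eps_i$ at every point of $C_i$. Then there is a continuous $h:L\to\R$ with $\inf f\le h\le\sup f$ and $|h-f|<\eps_i$ on $C_i$ for all $i$.
\end{lemma}
\begin{proof}
For $y\in L$ choose an open set $V_y\ni y$ that misses each $C_i$ not containing $y$, and such that $|f-f(y)|<\eps_i$ on $V_y\cap C_i$ whenever $y\in C_i$. Let $(\varphi_y)$ be a locally finite partition of unity subordinate to $(V_y)$, and put $h=\sum_yf(y)\varphi_y$. If $x\in C_i$ and $\varphi_y(x)>0$, then $y\in C_i$ and $|f(x)-f(y)|<\eps_i$.
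\end{proof}

\begin{theorem}\label{t:gen}
Suppose that $(\mu,\nu)$ is not exceptional, and let $f:X\to\R$. Then $\beta(f)\le\mu\cdot\nu$ if and only if $f$ is the pointwise limit of a sequence $(f_n)$ with $\beta(f_n)\le\mu$ for all $n$ and $\gamma((f_n))\le\nu$.

The sequence can be chosen with $\inf f\le f_n\le\sup f$ and, if $\mu=\kappa>1$, with $\beta(f_n)<\mu$.
\end{theorem}
\begin{proof}
The ``if'' part holds for all pairs, by the argument of \cite[Section 2]{LT} and \cite[Section 4]{Ki}, which we recall. Suppose that $f_n\to f$ and $\beta(f_n)\le\mu$. If $x\in F\setminus D_{(f_n),\eps/4}(F)$, then for some $n$ we have $|f-f_n|\le\eps/4$ on a neighborhood of $x$ in $F$. There an $(f_n,\eps/2)$-fine stratification is $(f,\eps)$-fine, so $x\notin D^\mu_{f,\eps}(F)$. By induction,
\begin{equation}\label{e:product}
 D^{\mu\cdot\eta}_{f,\eps}(F)\subseteq D^\eta_{(f_n),\eps/4}(F)
\end{equation}
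for all closed $F$ and all $\eta$. Now take $F=X$ and $\eta=\nu$.

For the converse, let $\beta(f)\le\mu\cdot\nu$. If $k=0$ or $\mu=\kappa$, put $\theta=\nu$; then $\mu\cdot\nu=\kappa\cdot\theta$. Otherwise define $\theta$ by $\theta+1=\nu$. In that case $m=1$ or $k=1$, and so $\mu\cdot\nu=\kappa\cdot\theta+\mu$.

For $j\ge1$ define the $(f,1/j)$-fine stratification $\rho_j$ by $\{\rho_j\ge\eta\}=D^\eta_{f,1/j}(X)$, and put
\[
 P_j^\eta=\{\rho_j\ge\kappa\cdot\eta\},\qquad T_j=P_j^\theta.
\]
The closed sets $T_j$ increase with $j$, and they are empty if $\theta=\nu$.

Let $\eta<\theta$ and $x\in P_j^\eta\setminus P_j^{\eta+1}$. Choose a closed neighborhood $C$ of $x$ in $P_j^\eta$ on which $\rho_j\le\rho_j(x)$. On $C$ we have $\rho_j=\kappa\cdot\eta+\sigma$, where $\sigma$ is an $(f,1/j)$-fine stratification bounded by an ordinal less than $\kappa$. By the Lindel\"of property we obtain closed sets $C_i$ (possibly empty), numbers $\eps_i>0$ and stratifications $\sigma_i$ of $C_i$, for $i\ge1$, with these properties:
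\begin{itemize}
\item $\sigma_i$ is $(f,\eps_i)$-fine and bounded by an ordinal less than $\kappa$;
\item for all $j$, all $\eta<\theta$ and all $x\in P_j^\eta\setminus P_j^{\eta+1}$, some $C_i$ with $\eps_i=1/j$ is a neighborhood of $x$ in $P_j^\eta$.
\end{itemize}

We now construct $f_n$. Choose $j\ge n$ with $1/j\le\eps_i$ for all $i\le n$. Extend $\sigma_1,\dots,\sigma_n$ to $X$ by $0$. Their natural sum $\sigma$ is bounded by some $\zeta<\kappa$. On the closed set $Q=\{\rho_j>\kappa\cdot\theta\}$ write $\rho_j=\kappa\cdot\theta+\sigma_0$, so that $1\le\sigma_0<\mu$. Put
\[
 \pi=\sigma\ \text{ on }X\setminus Q,\qquad\pi=\zeta+\sigma_0\ \text{ on }Q.
\]
This is a stratification of $X$ into $\zeta+\mu=\mu$.

Let $L$ be a level of $\pi$. We claim that $f|_{L\cap C_i}$ has oscillation less than $\eps_i$ everywhere for $i\le n$, and that $f|_{L\cap T_j}$ has oscillation less than $1/j$ everywhere. If $L\subseteq Q$, both statements hold because $L$ is a level of $\rho_j$. Otherwise $L$ misses $Q$. Then the first statement follows from Lemma \ref{l:sum}, and the second from $L\cap T_j\subseteq\{\rho_j=\kappa\cdot\theta\}$.

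Applying Lemma \ref{l:unity} on each level, we get a function $f_n$ that is continuous on every level of $\pi$ and satisfies $\inf f\le f_n\le\sup f$ and
\begin{equation}\label{e:approx}
 |f_n-f|<\eps_i\ \text{ on }C_i\ \ (i\le n),\qquad|f_n-f|<1/n\ \text{ on }T_n.
\end{equation}
By Lemma \ref{l:fine}, $\beta(f_n)\le\mu$. If $\mu=\kappa>1$, then $Q=\emptyset$ and $\beta(f_n)\le\zeta+1<\mu$.

It remains to examine the convergence. Fix any $j\ge1$. By \eqref{e:approx}, $|f_n-f|<1/j$ on $T_j$ for $n\ge j$. Also, for $\eta<\theta$, each point of $P_j^\eta\setminus P_j^{\eta+1}$ has a neighborhood in $P_j^\eta$ on which $|f_n-f|<1/j$ for all large $n$. Every point of $X$ falls under one of these cases, and $j$ is arbitrary, so $f_n\to f$ pointwise. Moreover,
\[
 D_{(f_n),3/j}(P_j^\eta)\subseteq P_j^{\eta+1}\quad(\eta<\theta),\qquad D_{(f_n),3/j}(T_j)=\emptyset.
\]
By induction $D^\theta_{(f_n),3/j}(X)\subseteq T_j$. For either choice of $\theta$ we conclude that $D^\nu_{(f_n),3/j}(X)=\emptyset$. Hence $\gamma((f_n))\le\nu$.
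\end{proof}

\begin{corollary}
On every Polish space, $\beta(f)=\gamma(f)$ for all Baire class 1 functions, and $\beta_\xi^*(f)=\gamma_\xi^*(f)$ for all Baire class $\xi$ functions.
\end{corollary}
\begin{proof}
Take $\mu=1$ in Theorem \ref{t:gen}, noting that $\beta(f_n)\le1$ means that $f_n$ is continuous. For the second equality, apply the first in each admissible topology in which $f$ is of Baire class 1.
\end{proof}

The restriction on $(\mu,\nu)$ cannot be weakened.

\begin{theorem}
If $(\mu,\nu)$ is exceptional, there is a bounded function $f$ on the Cantor set with $\beta(f)\le\mu\cdot\nu$ that is not the pointwise limit of any sequence with $\beta(f_n)\le\mu$ for all $n$ and $\gamma((f_n))\le\nu$.
\end{theorem}
\begin{proof}
It suffices to find an example on a countable compact metrizable space. Such a space embeds in the Cantor set as a retract. Composing with the retraction does not increase $\beta$, since fine stratifications pull back, and a sequence as in the statement could be restricted to the retract.

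For $1\le\theta<\omega_1$ let $K_\theta$ be the ordinal interval $[1,\omega^\theta]$ with the order topology. For such a space $K$, let $|z|$ be the Cantor--Bendixson rank of $z\in K$, let $e(z)\in\{0,1\}$ be the parity of $|z|$, and put $K^{(\eta)}=\{z:|z|\ge\eta\}$. The map $z\mapsto|z|$ is a stratification with discrete levels, and $K_\theta^{(\theta)}$ is a single point. The points of rank $\eta$ are dense in $K^{(\eta)}$. Therefore
\begin{equation}\label{e:jump}
 D_{h,\eps}(K^{(\eta)})=K^{(\eta+1)}
\end{equation}
whenever $|h(y)-h(z)|\ge\eps$ for all $y,z$ with $|y|=\eta$ and $|z|=\eta+1$.

We first treat the case $\nu=k$. Put $\theta=\mu\cdot(k-1)$ and $\zeta=\kappa\cdot(m-1)+\mu'$. Since $m,k\ge2$, we have
\[
 \theta>\kappa,\qquad\zeta<\mu=\kappa+\zeta,\qquad
 \kappa+\theta=\kappa\cdot(m(k-1)+1)+\mu'<\mu\cdot k.
\]
Let $G=K_{\theta+\zeta}$. For $0<\delta\le1$ define $g_\delta$ on $G$ by
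\[
 g_\delta(y)=\begin{cases}e(y)-1&\text{if }|y|<\kappa,\\ \delta e(y)&\text{if }|y|\ge\kappa.\end{cases}
\]
Its values at the ranks $\eta$ and $\eta+1$ differ by at least $1$ if $\eta<\kappa$, and by $\delta$ otherwise.

\begin{claim}\label{c:gadget}
If $h_n\to g_\delta$ pointwise on $G$, $\beta(h_n)\le\mu$ and $\gamma((h_n))\le k$, then $\|h_n-g_\delta\|>1/4$ for all large $n$.
\end{claim}
\begin{proof}
By \eqref{e:jump} and \eqref{e:product}, $G^{(\theta)}=D^\theta_{g_\delta,\delta}(G)\subseteq D^{k-1}_{(h_n),\delta/4}(G)$. Hence $D_{(h_n),\delta/4}(G^{(\theta)})=\emptyset$. By compactness, $|h_n-g_\delta|\le\delta/4$ on $G^{(\theta)}$ for all large $n$. Suppose that for such an $n$ we also had $\|h_n-g_\delta\|\le1/4$. Then \eqref{e:jump} would apply to $h_n$ with $\eps=\delta/2$, both for $\eta<\kappa$ and for $\eta\ge\theta$. This would give
\[
 D^\mu_{h_n,\delta/2}(G)=D^\zeta_{h_n,\delta/2}(G^{(\kappa)})\supseteq D^\zeta_{h_n,\delta/2}(G^{(\theta)})=G^{(\theta+\zeta)}\ne\emptyset,
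\]
contrary to $\beta(h_n)\le\mu$.
\end{proof}

Let $(z_j)_{j\ge1}$ list every point of $K_\theta$ infinitely often, and let $W$ be the one-point compactification of $\{1,2,\dots\}\times G$. In $K_\theta\times W$ consider the sets
\[
 Z=K_\theta\times\{\infty\},\qquad G_j=\{z_j\}\times\{j\}\times G,\qquad Y=Z\cup\bigcup_jG_j.
\]
The space $Y$ is countable, compact and metrizable, and each $G_j$ is clopen in $Y$. Define
\[
 f(z,\infty)=e(z),\qquad f(z_j,j,y)=e(z_j)+g_{1/j}(y).
\]

We check that $\beta(f,\eps)\le\mu\cdot k$ for each $\eps>0$. By Lemma \ref{l:fine} we may do this separately on each $G_j$ and on $Y'=Y\setminus\bigcup_{j\le1/\eps}G_j$. On $G_j$ the rank is at most $\theta+\zeta+1\le\mu\cdot k$. On $Y'$, assign the value $|y|$ to each point $(z_j,j,y)$ with $|y|<\kappa$, and the value $\kappa+|z|$ to every other point with first coordinate $z$. This is a stratification with values at most $\kappa+\theta<\mu\cdot k$. Its levels below $\kappa$ are discrete, and on each remaining level $f$ varies by at most $\max\{1/j:j>1/\eps\}<\eps$. So it is $(f,\eps)$-fine.

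Suppose now that $f_n\to f$ pointwise, $\beta(f_n)\le\mu$ and $\gamma((f_n))\le k$. Every neighborhood of a point of $Z$ contains some $G_j$. By Claim \ref{c:gadget}, applied to the functions $f_n-e(z_j)$ on $G_j$, it follows that $Z\subseteq D_{(f_n),1/4}(Y)$. Using \eqref{e:product} and \eqref{e:jump} we get
\[
 D^k_{(f_n),1/4}(Y)\supseteq D^{k-1}_{(f_n),1/4}(Z)\supseteq D^\theta_{f,1}(Z)\ne\emptyset,
\]
a contradiction. This settles the case $\nu=k$.

If $\nu'>0$, let $K=K_{\mu\cdot\nu'}$ and let $z_*$ be its point of top rank. On $Y\times K$ put $\tilde f(y,z_*)=f(y)$, and $\tilde f(y,z)=e(z)$ for $z\ne z_*$. As $\mu\cdot\nu'$ is a limit ordinal, induction as in \eqref{e:jump} gives
\[
 D^{\mu\cdot\nu'}_{\tilde f,\eps}(Y\times K)=Y\times\{z_*\}\qquad(0<\eps\le1).
\]
Hence $\beta(\tilde f)\le\mu\cdot\nu'+\mu\cdot k=\mu\cdot\nu$. Suppose that $f_n\to\tilde f$ with $\beta(f_n)\le\mu$ and $\gamma((f_n))\le\nu$. By \eqref{e:product}, $Y\times\{z_*\}\subseteq D^{\nu'}_{(f_n),\eps}(Y\times K)$ for all $\eps\le1/4$. So the restriction of the sequence to $Y\times\{z_*\}$ has rank at most $k$, which we have shown to be impossible.
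\end{proof}

Finally, we extend Theorem \ref{t:gen} to the higher classes.

\begin{theorem}\label{t:genxi}
Suppose that $(\mu,\nu)$ is not exceptional, and let $f$ be of Baire class $\xi$. Then $\beta^*_\xi(f)\le\mu\cdot\nu$ if and only if $f$ is the pointwise limit of Baire class $\xi$ functions $f_n$ with $\beta^*_\xi(f_n)\le\mu$ for all $n$ and $\gamma^*_\xi((f_n))\le\nu$.

The sequence can be chosen with $\inf f\le f_n\le\sup f$ and, if $\mu=\kappa>1$, with $\beta^*_\xi(f_n)<\mu$.
\end{theorem}
\begin{remark}
For $\mu=\omega^\lambda$ and $\nu=\omega$, this contains the pseudouniform generation theorem of \cite[Section 4]{Ki}, both for successor and for limit $\lambda$, and it removes the boundedness assumption made there.
\end{remark}
\begin{proof}[Proof of Theorem \ref{t:genxi}]
If $\beta^*_\xi(f)\le\mu\cdot\nu$, apply Theorem \ref{t:gen} in an admissible topology in which $\beta(f)\le\mu\cdot\nu$. The resulting $f_n$ are of Baire class 1 in that topology. Hence they are of Baire class $\xi$ in $\tau$, and they satisfy all the stated bounds.

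Conversely, choose admissible topologies witnessing the bounds on each $\beta_\xi^*(f_n)$ and on $\gamma_\xi^*((f_n))$. In a common admissible refinement we have $\beta(f_n)\le\mu$ and $\gamma((f_n))\le\nu$. There Theorem \ref{t:gen} gives $\beta(f)\le\mu\cdot\nu$, and so $\beta^*_\xi(f)\le\mu\cdot\nu$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EKV} M.~Elekes, V.~Kiss and Z.~Vidny\'anszky,
\emph{Ranks on the Baire class $\xi$ functions},
Trans. Amer. Math. Soc. 368 (2016), 8111--8143.

\bibitem{EV} M.~Elekes and Z.~Vidny\'anszky,
\emph{Characterization of order types of pointwise linearly ordered families of Baire class 1 functions},
arXiv:1410.8362.

\bibitem{K} A.~S.~Kechris,
\emph{Classical Descriptive Set Theory},
Grad. Texts in Math. 156, Springer, New York, 1995.

\bibitem{KL} A.~S.~Kechris and A.~Louveau,
\emph{A classification of Baire class 1 functions},
Trans. Amer. Math. Soc. 318 (1990), 209--236.

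\bibitem{Ki} V.~Kiss,
\emph{Classification of bounded Baire class $\xi$ functions},
Fund. Math. 236 (2017), 141--160.

\bibitem{LNT} D.~H.~Leung, H.-W.~Ng and W.-K.~Tang,
\emph{On ordinal ranks of Baire class functions},
arXiv:1701.05649.

\bibitem{LT} D.~H.~Leung and W.-K.~Tang,
\emph{Functions of Baire class one},
Fund. Math. 179 (2003), 225--247.

\bibitem{R} H.~Rosenthal,
\emph{Differences of bounded semi-continuous functions, I},
arXiv:math/9406217.

\end{thebibliography}

\end{document}
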